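# Bellman functions and sharp norms of dyadic-like maximal operators from $L^{p,q}$ to $L^{s,r}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Melas and Nikolidakis computed the Bellman function of the dyadic maximal operator from $L^{p,q}$ to itself. Osękowski and Rapicki treated $L^{p,q}\to L^{p,r}$ under the restriction $p\le q<r$. We determine the Bellman function and the norm from $L^{p,q}$ to $L^{s,r}$ for all $1<p,q<\infty$ and all $0<r,s<\infty$ for which the operator is bounded. For $s=p$ the answer is an incomplete beta integral. For $s<p$ it is expressed through one invariant curve of an explicit planar system.

## 1. Introduction

Let $(\Omega,\mu)$ be a nonatomic probability space with a tree $\mathcal T$ in the sense of [MN]. The model case is $[0,1]^d$ with its dyadic cubes. Put
$$M\phi(\omega)=\sup_{\omega\in Q\in\mathcal T}\frac1{\mu(Q)}\int_Q|\phi|\,d\mu,\qquad \|\phi\|_{p,q}^q=\int_0^1\phi^*(t)^q\,t^{q/p-1}dt .$$
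Throughout, $1<p,q<\infty$ and $0<r,s<\infty$. We study the Bellman function
$$\mathcal B(F,f)=\sup\Big\{\|M\phi\|_{s,r}^r:\ \phi\ge0,\ \int\phi\,d\mu=f,\ \|\phi\|_{p,q}^q=F\Big\}.$$

We use the following symmetrization principle ([N, Theorem 1.1], [MN, Theorem 1]). If $g\ge0$ is nonincreasing, right-continuous and integrable on $(0,1]$, then
$$\sup_{\phi^*=g}\|M\phi\|_{s,r}^r=\int_0^1A_g(t)^r\,t^{r/s-1}dt,\qquad A_g(t)=\frac1t\int_0^tg. \tag{1}$$
Since $A_g\ge g$, boundedness of $M$ requires $L^{p,q}\subset L^{s,r}$. So only two cases matter: $s<p$, and $s=p$ with $r\ge q$.

### Previously known results

* Melas computed $\mathcal B$ for $L^p\to L^p$ in [M1]. In [M2] he computed it for $L^p\to L^s$, $1\le s<p$, in terms of an ODE. These papers also treat additional localization variables, which we do not consider.
* Melas and Nikolidakis [MN, Theorem 4] computed $\mathcal B$ for $L^{p,q}\to L^{p,q}$. The norm in this case is $p'=p/(p-1)$ [N].
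* Osękowski and Rapicki [OR] found the norm and an explicit Bellman function for $L^{p,q}\to L^{p,r}$ when $p\le q<r$.
* The endpoint $r=\infty$ is treated in [O1], and the endpoint $q=\infty$ in [MN, Theorems 2 and 3].

To my knowledge these are the best results to date.

### What is new

We settle all the remaining cases.

1. **Theorem A** ($s=p$, $q<r$) removes the hypothesis $p\le q$ from [OR]. For $q<p$ the sharp constant has a different formula. In particular, we obtain the norm of $M:L^{p,q}\to L^p$ for every $1<q<p$.
2. **Theorem B** gives $\mathcal B$ and the norm for every $s<p$, with arbitrary $q$ and $r$.

For $q\ge p$ the monotonicity of $g$ in (1) is an inactive constraint, and the norm is that of an ordinary weighted Hardy inequality. For $q<p$ the constraint can be active. Depending on the exponents, the extremals then have an initial or a terminal plateau.

The verification argument follows the field-of-extremals idea of Bliss [B] and its Bellman function versions in [O2, OR]. The planar system is a reduction of Emden–Fowler type. Section 6 uses the idea behind Halperin's level functions [H].

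## 2. Results

Put
$$\alpha=\frac qp,\qquad \beta=\frac rs,\qquad \theta=\frac rq,\qquad \kappa=\beta-\theta\alpha=r\Big(\frac1s-\frac1p\Big),\qquad z_0=\frac{q-\alpha}{q-1}.$$
By homogeneity,
$$\mathcal B(F,f)=f^rB(F/f^q),\qquad \|M\|^r_{L^{p,q}\to L^{s,r}}=\sup_x B(x)/x^\theta,$$
where $B(x)=\mathcal B(x,1)$. All our formulas use the function
$$H(m)=\min_{0\le z\le1}\{z^q+(q-\alpha-qz)m\}=\begin{cases}(q-\alpha)m,&m\le0,\\ (q-\alpha)m-(q-1)m^{q/(q-1)},&0\le m\le1,\\ 1-\alpha m,&m\ge1.\end{cases}$$
The minimum is attained at $\zeta(m)=\min(1,m_+^{1/(q-1)})$. The function $H$ is concave and $C^1$, with
$$H'=q(1-\zeta)-\alpha,\qquad H=\zeta^q+mH'.$$
Its zeros are $0$ and
$$x_0=\begin{cases}z_0^{q-1},&\alpha\ge1,\\ 1/\alpha,&\alpha\le1.\end{cases}$$
We have $H'(x_0)<0$. Put $y_0=1/(\kappa-\theta H'(x_0))$. The domain of $B$ turns out to be $[x_0,\infty)$, and $B(x_0)=y_0$ by Lemma 1 below.

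### The case $s=p$

**Theorem A.** *Let $s=p$ and $q<r$. Put $n=q/(r-q)$ and $S(m)=\int_m^{x_0}H(u)^n\,du$. For $0<m<\min(1,x_0)$ let*
$$X(m)=m+\frac{(n+1)S(m)}{H(m)^n},\qquad Y(m)=\frac{nS(m)}{H(m)^{n+1}}.$$
*Then $X$ is a decreasing bijection onto $(x_0,\infty)$, and $B(X(m))=Y(m)$. Moreover,*
$$\|M\|_{L^{p,q}\to L^{p,r}}=\Big(\frac qr\Big)^{1/r}\big((n+1)S(0)\big)^{1/r-1/q}, \tag{2}$$
*where*
$$(n+1)S(0)=(n+1)(q-1)^{n+1}\int_0^{\min(1,z_0)}z^{(q-1)(n+1)-1}(z_0-z)^n\,dz+\frac pq\Big(1-\frac qp\Big)_+^{n+1}.$$

For $q\ge p$ we have $z_0\le1$. The beta integral is then complete, and (2) is the constant in the weighted form of Bliss's inequality.

For $q<p$, (2) is strictly smaller than that Bliss constant. Indeed, the latter is obtained by replacing $H$ with the positive part of the minimum over all $z\ge0$. For example,
$$\|M\phi\|_4^4\le\tfrac38\,\|\phi\|_{4,2}^4$$
is sharp, whereas Bliss's inequality gives $4/9$. The extremal profile equals $1$ for $t\le1$ and $9\sqrt t\,(2+t^{3/2})^{-2}$ for $t\ge1$.

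The constant (2) is also the norm of the dyadic maximal operator on $\mathbb R^d$. The upper bound follows from $(M\phi)^*\le A_{\phi^*}$ and dilation invariance. The lower bound follows by testing on functions supported in the unit cube.

### The case $s<p$

Now $\kappa>0$. Consider the system
$$\dot m=H(m)-\eta,\qquad \dot\eta=k(m)\eta, \tag{3}$$
where the dot denotes $d/d\tau$ and
$$k(m)=\kappa+(1-\theta)H'(m)=\beta-\alpha+(q-r)(1-\zeta(m)).$$
Define a point $P=(m_P,\eta_P)$ as follows.

* **(a)** If $\alpha<\min(1,\beta)$, let $P=\big(1,\ \beta(1-\alpha)/\alpha\big)$.
* **(b)** If $\alpha\ge1$ and $k(x_0)\ge0$, let $P=(x_0,0)$.
* **(c)** In all other cases $r<q$. Let $m_P=\big(1-\frac{\alpha-\beta}{q-r}\big)^{q-1}$ and $\eta_P=H(m_P)$.

In case (a), let $\Gamma_-$ be the orbit starting at $P$, for $\tau>0$. In cases (b) and (c), let $\Gamma_-$ be the orbit in $\{m<m_P,\ \eta>0\}$ that tends to $P$ as $\tau\to-\infty$. If $k(x_0)<0$, which occurs only in case (c), let $\Gamma_+$ be the corresponding orbit in $\{m>m_P,\ \eta>0\}$. We show in Section 5 that these orbits exist and are unique. Put
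$$\Gamma=\begin{cases}\Gamma_-,&k(x_0)\ge0,\\ \Gamma_-\cup\{P\}\cup\Gamma_+,&k(x_0)<0.\end{cases}$$

**Theorem B.** *Let $s<p$. The curve $\Gamma$ is the graph of a positive function $\eta(m)$ on an interval $(-\infty,\bar m)$ with $\bar m>0$. Define*
$$Y(m)=\frac1\kappa\Big(1-\frac{\theta H(m)}{\eta(m)}\Big),\qquad X(m)=m+\eta(m)Y(m). \tag{4}$$
*Then $X$ is a decreasing bijection onto $(x_0,\infty)$, and the following hold.*

1. *For all exponents,*
$$\|M\|_{L^{p,q}\to L^{s,r}}=\kappa^{1/q-1/r}\,\eta(0)^{-1/q}.$$
2. *Unless $\beta<\alpha<1$, we have $B(X(m))=Y(m)$ for every $m<\bar m$.*
3. *Let $\beta<\alpha<1$. The equation $\eta(m)=(1-\alpha)m$ has a unique root $m_\sharp$, and $B(X(m))=Y(m)$ for $m\le m_\sharp$. For the remaining values $x_0<x<X(m_\sharp)$,*
$$B(x)=\max\{\mathcal Y(m,T):\ 0<m\le m_\sharp,\ T>1,\ \mathcal X(m,T)=x\}. \tag{5}$$
*Here, with $a_m(t)=\zeta(m)+(1-\zeta(m))/t$,*
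$$\mathcal X(m,T)=\frac{X(m)+\zeta(m)^q(T^\alpha-1)/\alpha}{T^\alpha a_m(T)^q},\qquad \mathcal Y(m,T)=\frac{Y(m)+\int_1^Ta_m(t)^rt^{\beta-1}dt}{T^\beta a_m(T)^r}.$$
*The maximum in (5) is attained at a pair satisfying*
$$\int_1^T(T-t)\big[(1-\alpha)m\,t^{\alpha-2}-\eta(m)\,a_m(t)^{r-1}t^{\beta-2}\big]dt=0. \tag{6}$$

For $q=r=2$ the norm is given by a zero of a Bessel function; see Section 7.

## 3. Verification and realization

Let $g\ge0$ be nonincreasing and nonzero, and write $A=A_g$. Define
$$z(t)=\frac{g(t)}{A(t)},\qquad x(t)=\frac{\int_0^tg^qu^{\alpha-1}du}{t^\alpha A(t)^q},\qquad y(t)=\frac{\int_0^tA^ru^{\beta-1}du}{t^\beta A(t)^r}.$$
Then $0\le z\le1$. By (1), $B(\bar x)$ is the supremum of $y(1)$ over such $g$ with $x(1)=\bar x$. Applying this to $g(T\,\cdot)$ gives
$$B(x(T))\ge y(T)\quad\text{whenever $g$ is nonincreasing on }(0,T). \tag{7}$$

We always write $t=e^\tau$, so a dot means $t\,d/dt$. When $x$ is finite, we have almost everywhere
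$$\dot A=(z-1)A,\qquad \dot x=z^q+(q-\alpha-qz)x. \tag{8}$$

**Lemma 1.** *We have $x(t)\ge x_0$. Equality holds exactly when $g(u)=cu^{\min(1,z_0)-1}$ on $(0,t)$. In that case $x=x_0$ and $y=y_0$ on $(0,t]$.*

*Proof.* If $\alpha\ge1$, Hölder's inequality gives
$$(tA(t))^q\le\Big(\frac{t^{z_0}}{z_0}\Big)^{q-1}\int_0^tg^qu^{\alpha-1}du,$$
with equality exactly for $g=cu^{z_0-1}$.

If $\alpha<1$, apply Jensen's inequality and then Chebyshev's inequality for two nonincreasing functions:
$$\frac{\alpha}{t^\alpha}\int_0^tg^qu^{\alpha-1}du\ge\Big(\frac\alpha{t^\alpha}\int_0^tg\,u^{\alpha-1}du\Big)^q\ge A(t)^q.$$
Equality holds exactly for constant $g$. The value of $y$ follows by integration, since $\zeta(x_0)=\min(1,z_0)$. ∎

**Lemma 2.** *Let $\Phi\ge0$ be continuous on $[x_0,\infty)$, with $\Phi(x_0)=y_0$. Suppose that on $(x_0,\infty)$ it is $C^1$, that $\Phi'>0$, and that*
$$\kappa\Phi+\Phi'\cdot H\big(x-\theta\Phi/\Phi'\big)=1. \tag{9}$$
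*Then $B\le\Phi$.*

*Proof.* Take $g$ with $x(1)<\infty$ and put $V(t)=t^\beta A(t)^r\Phi(x(t))$. Where $x(t)>x_0$, the function $V$ is locally absolutely continuous. Use (8) and the identity $\beta+r(z-1)=\kappa-\theta(q-\alpha-qz)$ to get
$$\frac{\dot V}{t^\beta A^r}=\kappa\Phi+\Phi'\Big[z^q+(q-\alpha-qz)\Big(x-\frac{\theta\Phi}{\Phi'}\Big)\Big]\ge1.$$
The inequality follows from (9) and the definition of $H$. Thus $V'\ge A^rt^{\beta-1}$ there.

If $x>x_0$ on $(0,1]$, integrate over $(\varepsilon,1)$, use $V(\varepsilon)\ge0$, and let $\varepsilon\to0$. Otherwise, by Lemma 1, $\{x=x_0\}=(0,t_0]$ and $V(t_0)=\int_0^{t_0}A^rt^{\beta-1}dt$, and we integrate over $(t_0,1)$. In both cases $y(1)\le\Phi(x(1))$. ∎

Extremals will be built from the equations
$$\dot X=\zeta(m)^q+H'(m)X,\qquad \dot Y=1+(\theta H'(m)-\kappa)Y. \tag{10}$$

**Lemma 3.** *Let $m,X,Y$ be continuous on $(-\infty,\tau_1]$ and satisfy (10). Suppose they have finite limits at $-\infty$, with $H'(m(-\infty))<0$. Let $A>0$ solve $\dot A=(\zeta(m)-1)A$, and put $g=\zeta(m)A$. Then $A=A_g$, $x=X$ and $y=Y$. If $m$ is nonincreasing, so is $g$.*

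*Proof.* Differentiation gives
$$(tA)'=g,\qquad (t^\alpha A^qX)'=g^qt^{\alpha-1},\qquad (t^\beta A^rY)'=A^rt^{\beta-1}.$$
The condition $H'(m)<0$ means $1-\zeta(m)<1/p$. Hence $A=O(t^{-\gamma})$ near $0$ for some $\gamma<1/p$, and all three differentiated expressions vanish at $0$. Integrating proves the first assertion.

If $m$ is nonincreasing, then $g$ is a product of two nonnegative nonincreasing functions. ∎

The constant triple $(m,X,Y)=(1,1/\alpha,1/\beta)$ satisfies (10). A solution that starts from this triple at $\tau=0$ will be extended by it to $\tau<0$ before we apply Lemma 3. This produces the initial plateau.

**Lemma 4.** *Let $(m,\eta)$ solve (3) with $\eta>0$, where $\kappa\ge0$. Let $Y>0$ satisfy the second equation of (10) and*
$$\kappa Y+\theta H(m)/\eta=1. \tag{11}$$
*Then $X=m+\eta Y$ satisfies the first equation of (10). Wherever $\dot X\ne0$ and $X>0$, the relation $\Phi(X)=Y$ defines a solution of (9) with*
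$$\Phi'(X)=\frac\theta\eta,\qquad \frac{d}{dx}\log\frac{\Phi(x)}{x^\theta}\Big|_{x=X}=\frac{\theta m}{\eta XY}. \tag{12}$$

*Proof.* Since $k+\theta H'-\kappa=H'$, we have
$$\dot X=H+H'\eta Y=H+H'(X-m)=\zeta^q+H'X.$$
By (11), $\dot Y=\theta H/\eta+\theta H'Y=\theta\dot X/\eta$. Hence $\Phi'=\theta/\eta$ and $X-\theta\Phi/\Phi'=m$, so (9) is the same as (11). The logarithmic derivative in (12) equals $\theta/(\eta Y)-\theta/X$. ∎

## 4. Proof of Theorem A

Here $\kappa=0$ and $\theta=1+1/n$. Put $m_1=\min(1,x_0)$. Let $m(\tau)\in(0,m_1)$ solve $\dot m=-H(m)/n$, and put $\eta=\theta H(m)$. Then (3) and (11) hold.

The function $m$ decreases from $m_1$ to $0$. If $\alpha\ge1$, its time interval is $\mathbb R$. If $\alpha<1$, we take the time interval $(0,\infty)$, with $m(0)=1$.

The functions in the theorem satisfy $X=m+\eta Y$ and
$$\frac{dY}{dm}=-\frac nH-(n+1)\frac{H'}HY.$$
Therefore $\dot Y=1+\theta H'Y$, and Lemma 4 applies. Since $H(m)^{n+1}=-(n+1)\int_m^{x_0}H'H^n$, we obtain
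$$\dot X=H+\frac{(n+1)H'S}{H^n}=\frac{n+1}{H(m)^n}\int_m^{x_0}\big(H'(m)-H'(u)\big)H(u)^n\,du>0.$$

As $m\downarrow0$, we have $X\to\infty$. As $m\uparrow m_1$, we have $(X,Y)\to(x_0,y_0)$. For $\alpha\ge1$ this follows from $H(m)\sim|H'(x_0)|(x_0-m)$. For $\alpha<1$ it follows from
$$S(1)=\frac{(1-\alpha)^{n+1}}{\alpha(n+1)},$$
which gives $(X,Y)=(1/\alpha,1/\beta)$ at $m=1$.

Thus $\Phi(X)=Y$ defines a function satisfying the hypotheses of Lemma 2, and $B\le\Phi$. Since $m$ decreases, Lemma 3 and (7) give $B\ge\Phi$.

By (12), $B(x)/x^\theta$ is increasing. Since $n\theta=n+1$, its supremum is
$$\lim_{m\downarrow0}\frac{Y}{X^\theta}=\frac{nS(0)}{((n+1)S(0))^\theta}.$$
This is (2). The formula for $S(0)$ follows from the substitution $m=z^{q-1}$ on $(0,m_1)$, together with the value of $S(1)$ when $\alpha<1$. ∎

## 5. Proof of Theorem B, except for (5) and (6)

Solutions of (3) that start in $\eta>0$ exist for all times and stay there, because $H$ is Lipschitz and $k$ is bounded.

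They are also unique. The vector field is locally Lipschitz off the line $m=0$. That line is crossed transversally, and near it orbits solve $d\eta/dm=k\eta/(H-\eta)$, whose right side is Lipschitz in $\eta$.

We will use the identity
$$\ddot m=H'(m)\dot m-k(m)\eta. \tag{13}$$

### Step 1. The orbits near $P$

In case (a), $k(1)=\beta-\alpha>0$, and $\dot m=(1-\alpha)(1-\beta/\alpha)<0$ at $P$.

In case (c), $k(x_0)\le0$. Since $\kappa>0>H'(x_0)$, this forces $\theta<1$. So $k$ is nonincreasing, and strictly decreasing on $[0,1]$. The point $m_P$ is its unique zero in $(0,1]$, and
$$m_P<x_0,\qquad H'(m_P)=-\kappa/(1-\theta)<0.$$
If $k(x_0)<0$, then $m_P<1$ and $k(m)$ has the sign of $m_P-m$. Otherwise $\alpha=\beta<1$ and $m_P=1$.

In cases (b) and (c), $P$ is an equilibrium, and $k>0$ immediately to the left of $m_P$. If $m_P=1$, we continue the vector field analytically from $0<m<1$ for the following local argument, and use only the side $m<1$. The Jacobian at $P$ is
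$$\begin{pmatrix}H'&-1\\ k'\eta&k\end{pmatrix}.$$
In case (b) its eigenvalues are $H'(x_0)<0$ and $k(x_0)\ge0$. In case (c) its determinant is negative. In both cases there is one negative eigenvalue and one eigenvalue $\sigma\ge0$. The eigenline of $\sigma$ has slope
$$d\eta/dm=H'(m_P)-\sigma<0.$$

Apply the unstable manifold theorem, or the centre manifold theorem if $\sigma=0$; see [DLA, Chapter 2]. It gives a locally invariant $C^1$ curve tangent to this line. Every orbit that tends to $P$ as $\tau\to-\infty$ lies on this curve for sufficiently negative $\tau$.

On the left half of the curve, $\eta>0$ and $k>0$. Hence $\dot\eta>0$ and $\dot m<0$, so this half is part of one orbit issuing from $P$. If $k(x_0)<0$, then on the right half $\dot\eta<0$ and $\dot m>0$. This proves existence and uniqueness of $\Gamma_\pm$.

### Step 2. The functions $X$ and $Y$

Define $X,Y$ along these orbits by (4). From (3),
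$$\frac{d}{d\tau}\frac H\eta=-H'+(\theta H'-\kappa)\frac H\eta.$$
This gives the second equation of (10). The limits at $P$ are as follows.

* In case (a), $(X,Y)=(1/\alpha,1/\beta)=(x_0,y_0)$.
* In case (b), the slope found in Step 1 gives $H/\eta\to H'(x_0)/(\theta H'(x_0)-\kappa)$. Hence $(X,Y)\to(x_0,y_0)$.
* In case (c), $Y\to-1/H'(m_P)$ and $X\to m_P-H(m_P)/H'(m_P)$. If $m_P=1$, these limits are again $y_0$ and $x_0$.

Thus $Y$ is initially positive. Since $\dot Y=1$ wherever $Y=0$, it stays positive. Lemma 4 therefore applies.

### Step 3. Monotonicity of $m$

On $\Gamma_-$ we have $\dot m<0$ initially.

If $\theta\le1$, then $k>0$ on $(-\infty,m_P)$. At a first zero of $\dot m$, (13) would give $\ddot m<0$, which is impossible. If $\theta>1$, then $Y>0$ gives $\eta>\max(0,\theta H)\ge H$. So $\dot m<0$ on all of $\Gamma_-$ in both cases.

The first-zero argument with signs reversed gives $\dot m>0$ on $\Gamma_+$.

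### Step 4. Monotonicity of $X$

Put $W=\dot X=H(m)+H'(m)(X-m)$. Since $m$ is monotone and $C^1$, the function $H'(m(\tau))$ is locally absolutely continuous. Almost everywhere,
$$\dot W=H'(m)W+\eta Y\,\frac{d}{d\tau}H'(m).$$
Hence the derivative of $W\exp(-\int_0^\tau H'(m))$ has the sign of $\frac d{d\tau}H'(m)$. This is nonnegative on $\Gamma_-$, nonpositive on $\Gamma_+$, and nonzero near $P$.

The product starts from $0$. In case (a) this is because $W(0)=0$. In cases (b) and (c), $W$ is bounded as $\tau\to-\infty$, and the exponential tends to $0$ because $H'(m_P)<0$.

Therefore $\dot X>0$ on $\Gamma_-$ and $\dot X<0$ on $\Gamma_+$.

### Step 5. The far ends of the orbits

Suppose that $m$ has a finite limit $m_\infty$ on $\Gamma_-$ as $\tau\to\infty$.

* If $H'(m_\infty)\le0$, then $k(m_\infty)>0$. This follows from Step 3 when $\theta\le1$, and from the definition of $k$ when $\theta>1$. Hence $\eta\to\infty$.
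* If $H'(m_\infty)>0$, then $X\to\infty$ by (10). Hence $\eta=\kappa(X-m)+\theta H(m)\to\infty$.

Both alternatives give $\dot m\to-\infty$, a contradiction. Thus $m\to-\infty$. Since $\dot X=(q-\alpha)X$ for $m<0$, also $X\to\infty$.

On $\Gamma_+$ we have $0<\eta<H(m)$. So $m$ increases to some $m_\infty\in(m_P,x_0]$. Since $k(m_\infty)<0$, we get $\eta\to0$ and $\dot m\to H(m_\infty)$, which forces $m_\infty=x_0$. The coefficient of $Y$ in (10) then tends to $-1/y_0<0$. Hence $Y\to y_0$ and $X\to x_0$.

We have shown that $\Gamma$ is a graph and that $X$ is a decreasing bijection onto $(x_0,\infty)$. Define $\Phi(X)=Y$ and $\Phi(x_0)=y_0$. If $P\in\Gamma$, then $\Phi$ is also $C^1$ at $X(m_P)$, since $\Phi'=\theta/\eta$ has a limit there. Lemmas 4 and 2 give
$$B\le\Phi\quad\text{on }[x_0,\infty). \tag{14}$$

### Step 6. Attainment

On $\Gamma_-$, and on the constant orbit $P$ in case (c), the function $m$ is nonincreasing. Lemma 3 and (7) give equality in (14) at all these points.

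By (12), $\Phi(x)/x^\theta$ is largest at $m=0$, which lies on $\Gamma_-$. There $Y=1/\kappa$ and $X=\eta(0)/\kappa$. This proves part 1.

Wherever $0<m<1$, the function $g$ of Lemma 3 satisfies
$$(q-1)\frac{\dot g}g=\frac{\dot m}m+(q-1)(\zeta-1)=1-\alpha-\frac\eta m. \tag{15}$$
If $\alpha\ge1$, then $m<x_0\le1$ on $\Gamma_+$, and (15) is negative. So equality in (14) holds on $\Gamma_+$ as well. If $\alpha<1$, then $k(x_0)=\beta-\alpha$, so $\Gamma_+$ is present only when $\beta<\alpha$. This proves part 2.

Now let $\beta<\alpha<1$. On both branches $d\eta/dm=k\eta/\dot m<0$, so $\eta(m)/m$ is strictly decreasing for $m>0$. Moreover,
$$\eta(m_P)/m_P=q-\alpha-(q-1)\zeta(m_P)>1-\alpha,\qquad \eta(1)<H(1)=1-\alpha.$$
Hence $m_\sharp$ exists, is unique, and lies in $(m_P,1)$. By (15), $g$ is nonincreasing on $\Gamma_+$ until $m$ reaches $m_\sharp$. Therefore $B(X(m))=Y(m)$ for all $m\le m_\sharp$.

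## 6. Proof of (5) and (6)

Let $\beta<\alpha<1$, and fix $\bar x$ with $x_0<\bar x<X(m_\sharp)$.

Given $0<m\le m_\sharp$, take the nonincreasing function constructed in Step 6. Rescale it so that the value $m$ is reached at $t=1$ and $A(1)=1$. Continue it by the constant $\zeta(m)$ for $t>1$. Then $A=a_m$ for $t\ge1$, and $(x(T),y(T))=(\mathcal X(m,T),\mathcal Y(m,T))$. By (7), this proves the inequality $\ge$ in (5).

For the converse, we show that a maximizer exists and has this form.

### Step 1. Existence

Write
$$\mathcal I(h)=\int_0^1h^qt^{\alpha-1}dt,\qquad \mathcal J(h)=\int_0^1A_h^r\,t^{\beta-1}dt.$$
Let $\mathcal C$ be the convex set of nonincreasing $h\ge0$ with $\int_0^1h=1$ and $\mathcal I(h)<\infty$. Call $h\in\mathcal C$ *feasible* if $\mathcal I(h)\le\bar x$. Every feasible $h$ satisfies
$$h(t)\le(\alpha\bar x)^{1/q}t^{-1/p},\qquad A_h(t)\le p'(\alpha\bar x)^{1/q}t^{-1/p}. \tag{16}$$
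Since $\kappa>0$, Helly's selection theorem, dominated convergence and Fatou's lemma give a feasible $g$ that maximizes $\mathcal J$ among feasible functions. Take $g$ right-continuous and write $A=A_g$.

### Step 2. Optimality conditions

Put $\psi(t)=\int_t^1A^{r-1}u^{\beta-2}du$. By Tonelli's theorem, $\int\psi h=\int A^{r-1}A_h\,t^{\beta-1}dt$.

For feasible $h$, differentiating $\mathcal J((1-\varepsilon)g+\varepsilon h)$ at $\varepsilon=0+$ gives
$$\int\psi h\le\int\psi g=\mathcal J(g).$$
For $r\ge1$ the differentiation is justified by (16). For $r<1$ it is justified by monotone convergence of the difference quotients.

The constant function $1$ has $\mathcal I(1)=x_0<\bar x$. Hence, for any $h\in\mathcal C$, the function $1-\varepsilon+\varepsilon h$ is feasible for small $\varepsilon$, and so $\int\psi h<\infty$. The same strict inequality is Slater's condition. The multiplier theorem for convex programs therefore gives $\lambda\ge0$ such that
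$$g\ \text{ maximizes }\ \int\psi h-\frac\lambda q\,\mathcal I(h)\ \text{ on }\mathcal C,\qquad \lambda(\mathcal I(g)-\bar x)=0.$$
Since $\psi$ is strictly decreasing, $h(t)=2g(2t)\mathbf 1_{\{t<1/2\}}$ satisfies $\int\psi h>\int\psi g$. Thus $\lambda>0$. Consequently $\mathcal I(g)=\bar x$ and $\mathcal J(g)=B(\bar x)$.

Define
$$D(t)=\psi(t)-\lambda g(t)^{q-1}t^{\alpha-1}-c_0,\qquad K(t)=\int_0^tD,$$
where $c_0$ is chosen so that $\int_0^1Dg=0$. Both $D$ and $Dg$ are integrable. Varying $g$ towards $t^{-1}\mathbf 1_{(0,t)}$ gives $K(t)\le0$ for $0<t\le1$.

Write $g(u)=\rho((u,1])$ for $0<u<1$, where $\rho$ is a positive measure on $(0,1]$. By Fubini's theorem, $\int K\,d\rho=\int Dg=0$. Hence $K=0$ on $\operatorname{supp}\rho$.

Let $\Sigma=\operatorname{supp}\rho\cap(0,1)$. At each $t\in\Sigma$ the function $K$ has a maximum, so $D(t-)\ge0\ge D(t+)$. On the other hand, $D(t+)\ge D(t-)$ because $g$ is nonincreasing. It follows that $g$ and $D$ are continuous on $(0,1)$, and
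$$K=K'=0\quad\text{on }\Sigma. \tag{17}$$

### Step 3. Only a terminal plateau is possible

Suppose $(a,b)$ is a component of $(0,1)\setminus\Sigma$ with $b<1$. On it, $g=c>0$ and $A=c+d/t$, where $d\ge0$, and $d=0$ if $a=0$. Also
$$K''=t^{\alpha-2}\big(\lambda(1-\alpha)c^{q-1}-w\big),\qquad w=t^{\beta-\alpha}A^{r-1}. \tag{18}$$
The logarithmic derivative
$$\frac{\dot w}w=\beta-\alpha+\frac{(1-r)d}{ct+d}$$
is negative if $r\ge1$ or $d=0$, and strictly decreasing otherwise. Hence $K''$ has at most two zeros in $(a,b)$, and $\{K''<0\}$ is an interval.

Since $K\le0$, (17) forces $K''<0$ just to the left of $b$. If $a>0$, it also forces $K''<0$ just to the right of $a$. If $a=0$, then $w$ is decreasing. In both cases $K''<0$ on all of $(a,b)$. Since $K(a)=K(b)=0$, this contradicts $K\le0$.

The set $\Sigma$ is nonempty because $\bar x>x_0$. So there is $t_1\in(0,1]$ such that $g$ is positive and strictly decreasing on $(0,t_1)$, and constant on $[t_1,1)$. Moreover, $D=0$ on $(0,t_1)$.

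### Step 4. The initial part lies on $\Gamma$

On $(0,t_1)$ put
$$m=(g/A)^{q-1}\in(0,1),\qquad \eta=\lambda^{-1}t^{\beta-\alpha}A^{r-q}.$$
Differentiating $D=0$ gives $\lambda(mA^{q-1}t^{\alpha-1})'=-A^{r-1}t^{\beta-2}$. Together with $\dot A=(\zeta(m)-1)A$, this shows that $(m,\eta)$ solves (3).

Recall that $k(m)$ has the sign of $m_P-m$. By (13), $m$ has no local maximum above $m_P$ and no local minimum below $m_P$. It therefore has a limit $m_-\in[0,1]$ as $\tau\to-\infty$. Integrating the first equation of (3), we find
$$\int_\tau^{\tau+1}\eta\longrightarrow H(m_-)\qquad(\tau\to-\infty). \tag{19}$$

If $m_->m_P$, then $\eta\to\infty$ as $\tau\to-\infty$, contradicting (19). If $m_-<m_P$, then $\eta\to0$, so (19) gives $m_-=0$. But then $\dot A/A\to-1$, contradicting (16).

Hence $m_-=m_P$. Now $\dot\eta/\eta\to0$, and (19) gives $\eta\to H(m_P)$. The orbit tends to $P$, so it lies on $\Gamma$. By Lemma 3, $x=X(m)$ and $y=Y(m)$ on $(0,t_1]$.

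### Step 5. Conclusion

Let $m$ now denote the limiting value at $t_1$, and put $T=1/t_1$. By (15), $0\le m\le m_\sharp$.

If $T=1$, then $\bar x=X(m)\ge X(m_\sharp)$, which is false. If $m=0$, then $g=0$ after $t_1$, so $\bar x\ge X(0)>X(m_\sharp)$ by (8), which is also false. Therefore $m>0$, $T>1$, and
$$\bar x=\mathcal X(m,T),\qquad B(\bar x)=\mathcal Y(m,T).$$
This proves (5).

Finally, $g(1-)>0$, so $1\in\operatorname{supp}\rho$ and $K(1)=0$. By (17) and Taylor's formula, $\int_{t_1}^1(1-t)K''(t)\,dt=0$. Substituting (18) and rescaling by $t_1$ gives (6). This completes the proof of Theorem B. ∎

## 7. An explicit family

**Corollary.** *Let $s<p$, $\delta=1/s-1/p$ and $\nu=1/(p'\delta)$. Then*
$$\|M\|_{L^{p,2}\to L^{s,2}}=\frac1{\delta\,\xi_*},$$
*where $\xi_*$ is defined as follows.*

* *If $p\le2$, then $\xi_*$ is the first positive zero of the Bessel function $J_{\nu-1}$.*
* *If $p>2$, put $\xi_1=\delta^{-1}\sqrt{(p-2)/s}$. Let $Z$ be a nontrivial real combination of the Bessel functions of the first and second kinds, with coefficients independent of the order, such that $Z_\nu(\xi_1)=\delta\xi_1Z_{\nu-1}(\xi_1)$. Then $\xi_*$ is the first zero of $Z_{\nu-1}$ after $\xi_1$.*

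*Proof.* Here $k\equiv2\delta$. Put $\xi=\sqrt\eta/\delta$. For $0\le m\le1$, system (3) becomes
$$\dot\xi=\delta\xi,\qquad \dot m=2\nu\delta m-m^2-\delta^2\xi^2.$$
By the Bessel recurrence relations, this is solved by $m=\delta\xi Z_{\nu-1}(\xi)/Z_\nu(\xi)$.

If $p\le2$, we are in case (b). The choice $Z=J$ gives $m\uparrow2\nu\delta=x_0$ as $\xi\downarrow0$, so it describes $\Gamma_-$. If $p>2$, we are in case (a), and $P$ corresponds to $m=1$, $\xi=\xi_1$.

In both cases $\eta(0)=\delta^2\xi_*^2$, and part 1 of Theorem B applies. ∎
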